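# Polynomial-time sparse recovery beyond the strong threshold of ℓ₁ minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a Gaussian $\delta n\times n$ matrix, and let $k(A)$ be the largest $k$ for which ℓ₁ minimization recovers every $k$-sparse vector. Khajehnejad, Xu, Avestimehr and Hassibi asked whether any polynomial-time algorithm has a better uniform recovery threshold. We answer yes for every $\delta\in(0,1)$: a deterministic decoder recovers all vectors of sparsity $k(A)+\eta(\delta)n$ simultaneously. The proof does not use the value of $k(A)$. It rests on a structure theorem for all null vectors that nearly violate the null space property. For $\delta$ near $1$ we raise the threshold explicitly from $0.239$ to $0.3$. We also prove that two-step reweighted ℓ₁ minimization beats the Donoho–Tanner weak threshold for every signal, by a margin independent of the amplitudes.

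## 1. Introduction

Fix $\delta\in(0,1)$ and put $m=\lfloor\delta n\rfloor$. Let $A\in\mathbb R^{m\times n}$ have independent $N(0,1)$ entries. Given $y=Ax$, *basis pursuit* (BP) minimizes $\|z\|_1$ subject to $Az=y$. It has two classical thresholds.

- The **weak threshold** $\mu_W=\mu_W(\delta)\in(0,\delta)$ concerns one fixed $x$. For each $\eta>0$, with probability $1-e^{-\Omega(n)}$, BP succeeds if $\|x\|_0\le(\mu_W-\eta)n$ and fails if $\|x\|_0\ge(\mu_W+\eta)n$ [1, 2].
- The **strong threshold** concerns all $x$ at once, including those chosen after seeing $A$. Let $k(A)$ be the largest $k$ such that every $k$-sparse $x$ is the unique BP solution for $y=Ax$.

### Previous results

Candès, Wakin and Boyd [3] observed that reweighting improves on BP. Xu, Khajehnejad, Avestimehr and Hassibi [4] proved an improvement of the weak threshold for a restricted class of signals. Their two-step algorithm takes the set $T$ of the $j$ largest entries, in magnitude, of the BP solution. It then solves
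$$\min\ \|v_T\|_1+W\|v_{T^c}\|_1\quad\text{subject to }Av=y. \tag{1}$$
In [5] they extended the result to i.i.d. amplitudes whose density has a nonzero derivative of some finite order at zero. This excludes constant-modulus signals, which Xu and Cho [6] handled by changing the matrix ensemble. Message passing with nonconvex denoisers also improves the weak phase transition, in the sense of asymptotic mean squared error [7].

All these results require the signal to be independent of $A$. For uniform recovery, [5] states the open problem:

> "it is not known whether there exist other polynomial-time algorithms with strong thresholds superior to those of ℓ₁ minimization."

Lower bounds on $k(A)$ are due to Donoho [1] and Stojnic [8]. As $\delta\to1$, the strong threshold tends to $0.239\ldots$, by Dwork, McSherry and Talwar [9]. In that limit, global ℓₚ minimization with $p<1$ does better [10], but it is nonconvex and has no known polynomial-time implementation. I know of no earlier solution of the problem.

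### New results

"With high probability" (w.h.p.) means with probability $1-e^{-\Omega(n)}$. Linear programs, convex quadratic programs and symmetric eigenvalue problems count as polynomial-time operations.

**Theorem 1 (the strong threshold can be beaten at every aspect ratio).** For every $\delta\in(0,1)$ there are $\eta>0$ and a deterministic decoder with the following property. W.h.p. over $A$, the decoder recovers every $x$ with
$$\|x\|_0\le k(A)+\eta n$$
exactly from $(A,Ax)$. It solves $O_\delta(1)$ linear programs, convex quadratic programs and eigenvalue problems, each with $O(n)$ variables. It is not given $k(A)$.

The comparison is with the actual performance of BP on the same matrix. It therefore does not depend on the sharpness of any bound on $k(A)$.

**Theorem 2 (reweighting beats the weak threshold for every signal).** For every $\delta\in(0,1)$ there are $\eta,W_0>0$ with the following property. Let $|j-\mu_Wn|\le\eta n$ and $W\ge W_0$. For every fixed $x$ with $\|x\|_0\le(\mu_W+\eta)n$, the two-step algorithm (1) returns $x$ w.h.p. The probability bound does not depend on $x$.

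**Theorem 3 (an explicit gain).** There is $\delta_0<1$ such that for each $\delta\in(\delta_0,1)$, w.h.p. a deterministic decoder recovers every $x$ with $\|x\|_0\le0.3n$, whereas $k(A)\le0.24n$. Its running time is polynomial in $n$ and $\log(\|x\|_2/\min_{x_i\ne0}|x_i|)$.

The margins $\eta$ produced by the proofs are very small, and the constants in the running times of Theorems 1 and 3 are large. I do not determine the best polynomial-time threshold.

### The obstacle and the method

One round of ordinary reweighting cannot give Theorem 1. Suppose BP returns $z\neq x$, and let $S=\operatorname{supp}x$. The dual certificate of $z$ shows that $z_{S^c}$ is a BP solution for the signal $x-z_S$, which is supported on $S$. This solution misses the support entirely. Giving smaller weights to its large entries only favors it further.

Instead we search for the error $h=z-x$. Just above the threshold, $h$ nearly maximizes a nonconvex function on $\ker A$. We prove that every such near-maximizer has many small nonzero entries and no heavy spikes. It follows that either $h$ correlates with a known piece of the dual certificate, or a known quadratic form is unusually small at $h$. That form has only $O(1)$ small eigenvalues, so a bounded search finds $h$ approximately.

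The monotonicity used in Lemma 8 resembles an observation of Chernozhukov, Chetverikov and Kato on Gaussian maxima [11]. Studying near-maximizers by perturbing the disorder is familiar from work on multiple valleys [12]. The second-moment test is in the spirit of spectral methods in robust statistics [13].

## 2. Gaussian preliminaries

Throughout, $n$ is large, $\|\cdot\|$ is the Euclidean norm, and $c,C$ denote positive constants depending only on $\delta$. The rate hidden in "w.h.p." may also depend on other fixed parameters. The Gaussian width of a set $K$ is $\omega(K)=\mathbb E\sup_{w\in K}\langle g,w\rangle$, with $g$ standard Gaussian.

We use three standard facts [14, 15].

- **Concentration.** An $L$-Lipschitz function of a standard Gaussian vector exceeds its mean by $t$ with probability at most $e^{-t^2/2L^2}$.
- **Comparison.** If $X$ is an $N\times p$ standard Gaussian matrix and $K$ is a subset of the unit sphere, then $\mathbb E\sup_{w\in K}\|Xw\|\le\sqrt N+\omega(K)$. If $N\ge p$, then $\mathbb E s_{\min}(X)\ge\sqrt N-\sqrt p$.
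- **Harris's inequality.** For independent real random variables, an increasing event and a decreasing event are nonpositively correlated.

Put $d=n-m$ and $V=\ker A$. Since $V$ is uniformly distributed, we may couple $A$ with an $n\times d$ standard Gaussian matrix $B$ whose range is $V$. The decoders never use $B$. We write $B_T$ for its rows in $T$. For $h=Bw$ put $[h]=\|w\|$.

W.h.p. the singular values of $B$ and $A^\top$ lie in $[c_0\sqrt n,3\sqrt n]$, for some $c_0=c_0(\delta)>0$. Then for all $h\in V$ and all index sets $T$,
$$c_0\sqrt n\,[h]\le\|h\|\le3\sqrt n\,[h],\qquad \|h_T\|_1\le3\sqrt{|T|n}\,[h]. \tag{2}$$

**Lemma 1.** For each $\gamma>0$ there is $b=b(\gamma)\in(0,1/2)$ such that w.h.p.:

(a) every $h\in V$ with $[h]=1$ has at most $d+\gamma n$ entries with $|h_i|\le b$;

(b) every $u\in V^\perp$ with $\|u\|_\infty\le1$ has at most $m+\gamma n$ entries with $|u_i|\ge1-b$.

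*Proof.* Take $(X,p)=(B,d)$ in (a) and $(X,p)=(A^\top,m)$ in (b). On the singular value event, a violation gives a set $T$ of size $p+\lceil\gamma n\rceil$, a vector $s\in\{0,\pm1\}^T$, and a vector $v\in\mathbb R^p$ such that
$$c\le\|v\|\le C,\qquad \|(Xv)_T-s\|\le b\sqrt n.$$
The shell $c\le\|v\|\le C$ has a $b$-net of size at most $(C/b)^p$. Some net point satisfies the last inequality with $4b$ in place of $b$. For a fixed net point, bounding the Gaussian density and the volume of the ball shows that this has probability at most $(Cb)^{|T|}$. There are at most $4^n$ pairs $(T,s)$. The total probability is at most $C^nb^{\gamma n}$, which is exponentially small for small $b$. ∎

The null space property says that $k(A)\ge k$ if and only if $\|h_S\|_1<\|h_{S^c}\|_1$ for all nonzero $h\in V$ and all $|S|=k$. Lemma 1(a) gives $\|h\|_1\ge cn[h]$, so (2) gives $k(A)\ge cn$ w.h.p.

For an upper bound, consider the null vector supported on the first $m+1$ coordinates. It has the direction of a standard Gaussian vector. The entries of a Gaussian vector with magnitude above $\sqrt{2\log2}$ form a fraction $0.2390\ldots$ of the entries and carry half of the ℓ₁ norm, asymptotically. Hence $k(A)\le0.24m$ w.h.p.

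Fix $0<\rho\le\min(\delta,1-\delta)/10$ so that $2\rho\le\mu_W\le\delta-5\rho$ and, w.h.p.,
$$\rho n\le k(A)\le0.24m.$$
Put $a_0=b(\rho)$. By Lemma 1(a), w.h.p.
$$\#\{i:|h_i|>a_0[h]\}\ge m-\rho n\qquad\text{for all nonzero }h\in V. \tag{3}$$
Set $\zeta=(\rho a_0/6)^2$ and $W_0=7/(\rho a_0)$.

**Lemma 2 (an approximate support suffices).** Assume (2) and (3). Suppose that $W\ge W_0$,
$$|T\cup\operatorname{supp}x|\le m-2\rho n,\qquad |\operatorname{supp}x\setminus T|\le\zeta n.$$
Then $x$ is the unique solution of (1).

*Proof.* Let $h\in V$ with $[h]=1$. By (3), its ℓ₁ norm outside $T\cup\operatorname{supp}x$ is at least $\rho a_0n$. By (2), moving from $x$ to $x+h$ increases the objective by at least $W(\rho a_0-3\sqrt\zeta)n-3n>0$. ∎

**Lemma 3 (few small singular values).** Let $X$ be an $N\times p$ standard Gaussian matrix, with $N\ge p\ge D$. Its $D$-th smallest singular value is at most $\sqrt N-\sqrt p-t$ with probability at most $e^{-Dt^2/2}$.

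*Proof.* By Mirsky's inequality, the sum of the $D$ smallest singular values is $\sqrt D$-Lipschitz in the Frobenius norm. Its mean is at least $D(\sqrt N-\sqrt p)$. The event forces a downward deviation of at least $Dt$. ∎

When $t$ is of order $\sqrt n$, a constant $D$ therefore pays for a union bound over all subsets of coordinates.

For $0<\gamma\le\rho$, put $\ell=\lceil\gamma n\rceil$. For disjoint sets $Z,G$ with $|Z|=d-\ell$ and $|G|=4\ell$, define a quadratic form on the Euclidean space $V$ by
$$Q_{Z,G}(h)=72\gamma^{-1}\|h_G\|^2+15000\gamma^{-3}\|h_Z\|^2.$$

**Lemma 4.** There is $D=D(\gamma)$ such that w.h.p. every form $Q_{Z,G}$ has at most $D$ eigenvalues below $1$.

*Proof.* Write $w=w_1+w_2$, where $w_1\in\ker B_Z$ and $w_2\perp\ker B_Z$. Given $B_Z$, the restriction of $B_G$ to $\ker B_Z$ is a $4\ell\times\ell$ standard Gaussian matrix. Also $\sqrt d-\sqrt{d-\ell}\ge\gamma\sqrt n/2$.

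Apply Lemma 3 to this restriction and to $B_Z^\top$, and take a union bound over the at most $3^n$ pairs $(Z,G)$. For a large constant $D$, w.h.p. each pair has a subspace of codimension at most $D$ on which
$$\|B_Gw_1\|\ge\tfrac12\sqrt\ell\,\|w_1\|,\qquad \|B_Zw\|\ge\tfrac14\gamma\sqrt n\,\|w_2\|.$$
Since $\|B_Gw_1\|\le\|B_Gw\|+3\sqrt n\|w_2\|$, on that subspace $h=Bw$ satisfies
$$\|h\|\le3\sqrt n(\|w_1\|+\|w_2\|)\le6\gamma^{-1/2}\|h_G\|+84\gamma^{-3/2}\|h_Z\|.$$
Thus $\|h\|^2\le Q_{Z,G}(h)$ there. The min–max principle finishes the proof. ∎

## 3. The structure of nearly extremal null vectors

For a sign pattern $\sigma\in\{0,\pm1\}^n$ with support $S(\sigma)$, put
$$F_\sigma(h)=-\langle\sigma,h\rangle-\|h_{S(\sigma)^c}\|_1.$$
BP recovers the vectors with pattern $\sigma$ uniquely if and only if $F_\sigma<0$ on $V\setminus\{0\}$.

Let $\rho n\le k\le m-3\rho n$. Let $\mathcal P$ be either the family $\mathcal P_k$ of all patterns with support size $k$, or a single deterministic such pattern. With $w$ ranging over the unit sphere of $\mathbb R^d$ and $\sigma$ over $\mathcal P$, define
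$$M=\max_{w,\sigma}F_\sigma(Bw),\qquad \mathcal N(\alpha)=\{(w,\sigma):F_\sigma(Bw)\ge M-\alpha n\}.$$
Let $N(\alpha)$ be the set of $w$ that occur in $\mathcal N(\alpha)$. All estimates in this section are uniform in $k$ and $\mathcal P$.

We begin with a deterministic consequence of (3). If $\mathcal P=\mathcal P_k$, $\alpha<\rho a_0$, $(w,\sigma)\in\mathcal N(\alpha)$ and $h=Bw$, then
$$\#\{i\in S(\sigma):|h_i|\le a_0/2\}\le\alpha n/a_0. \tag{4}$$
Indeed, at least $2\rho n$ entries outside $S(\sigma)$ exceed $a_0$ in magnitude. Exchanging one of them with an index counted in (4), and choosing the best sign, increases $F_\sigma(h)$ by at least $a_0$. The total increase cannot exceed $\alpha n$.

**Lemma 5 (small width).** For each $\alpha>0$, w.h.p. $\omega(N(\alpha))\le C\sqrt{\alpha n}$.

*Proof.* We may assume $\alpha\le1$. Split the coordinates into $K=\lceil1/\alpha\rceil$ nearly equal blocks, and put $r=n/K\in[\alpha n/2,\alpha n]$.

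For a block $R$, let $B'$ be obtained from $B$ by replacing the rows in $R$ with fresh Gaussian rows $b_i'$. The function $M(B)$ is $\sqrt n$-Lipschitz. So $\mathbb E[M(B')\mid B]-M(B)$ is centered and $2\sqrt n$-Lipschitz. Hence w.h.p., for every block,
$$\mathbb E[M(B')\mid B]\le M(B)+\alpha n. \tag{5}$$
Fix $B$ satisfying (2) and (5).

Let $(w,\sigma)\in\mathcal N(\alpha)$. At least $\rho K/4$ blocks satisfy $|R\cap S(\sigma)|\ge\rho r/2$. Since $\|Bw\|_1\le3n$, fewer than $\rho K/4$ blocks violate $\|B_Rw\|_1\le12r/\rho$. So some block satisfies both conditions.

Let $N_{R,s}$ be the set of $w$ arising from pairs $(w,\sigma)\in\mathcal N(\alpha)$ for which $R$ satisfies both conditions and $\sigma_R=s$. These compact sets cover $N(\alpha)$, and there are at most $K3^{2r}$ of them. For $w\in N_{R,s}$,
$$M(B')\ge M(B)-\alpha n-\frac{12r}\rho-\Big\langle\sum_{i\in R}s_ib_i',w\Big\rangle-\sum_{i\in R:\,s_i=0}|\langle b_i',w\rangle|.$$
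Choose $w\in N_{R,s}$ to minimize the inner product with $\sum s_ib_i'$. This choice is independent of the rows in the last sum, so that sum has expectation at most $2r$. Taking expectations and using (5),
$$\sqrt{\rho r/2}\;\omega(N_{R,s})\le2\alpha n+Cr.$$
Thus each nonempty piece has width at most $C\sqrt{\alpha n}$. By concentration, taking their union adds at most $\sqrt{2\log(K3^{2r})}\le C\sqrt{\alpha n}$. ∎

**Lemma 6 (no spikes).** For each $\tau\in(0,1/2)$, w.h.p. every $h=Bw$ with $w\in N(\sqrt\tau)$ and every index set $T$ satisfy
$$\|h_T\|^2\le C\sqrt\tau\,n+\frac{\|h_T\|_1^2}{\tau n}.$$

*Proof.* Outside its $\lfloor\tau n\rfloor$ largest entries, $h_T$ is bounded entrywise by $\|h_T\|_1/(\tau n)$. So it suffices to prove $\|h_R\|^2\le C\sqrt\tau\,n$ for all sets $R$ of size $\lfloor\tau n\rfloor$.

Define $N^R(\alpha)$ in the same way as $N(\alpha)$, but with the rows in $R$ set to zero. Under (2), this changes each $F_\sigma(Bw)$ by at most $3\sqrt\tau\,n$. Therefore
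$$N(\sqrt\tau)\subset N^R(7\sqrt\tau)\subset N(13\sqrt\tau).$$
By Lemma 5, w.h.p. the middle sets have width at most $C\tau^{1/4}\sqrt n$ for all $R$ simultaneously.

The set $N^R(7\sqrt\tau)$ is independent of $B_R$. Condition on the other rows, and suppose its width obeys this bound. Comparison and concentration give
$$\sup_{w\in N^R(7\sqrt\tau)}\|B_Rw\|\le\sqrt{\tau n}+(C+3)\tau^{1/4}\sqrt n,$$
except with probability $e^{-9\sqrt\tau n/2}$. There are at most $(e/\tau)^{\tau n}\le e^{2\sqrt\tau n}$ sets $R$, so a union bound completes the proof. ∎

The next lemma transfers statements about one exact maximizer to all near-maximizers. Fix a finite $1/n$-net $\Omega$ of the unit sphere. Let $\xi\sim N(0,I_d)$ be independent of $B$. For $\lambda>0$, let $(w^*,\sigma^*)$ maximize
$$F_\sigma(Bw)+\lambda\sqrt n\,\langle\xi,w\rangle \tag{6}$$
over $\Omega\times\mathcal P$, with ties broken by a fixed order.

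**Lemma 7 (transfer).** For all $\kappa,\varepsilon\in(0,1)$ there is $\lambda\in(0,1)$ with the following property. Let $\mathcal E$ be any event for $(B,\xi)$ of probability at most $e^{-2\kappa^2n}$. Then w.h.p. over $B$, for every $w_0\in N(\lambda^2)$ there is $\xi$ with
$$(B,\xi)\notin\mathcal E\quad\text{and}\quad\|w^*(B,\xi)-w_0\|\le\varepsilon.$$

*Proof.* Fix $B$ satisfying (2) and the conclusion of Lemma 5 for $\alpha=8\lambda$. Fix $w_0\in N(\lambda^2)$.

First use the shifted field $\xi=g+\kappa\sqrt n\,w_0$, with $g$ standard Gaussian. With probability at least $1/2$,
$$\|\xi\|\le3\sqrt n,\qquad \sup_{w\in N(8\lambda)}\langle g,w-w_0\rangle\le C\sqrt{\lambda n}.$$
Here we applied Markov's inequality to the supremum, which is nonnegative. Comparing the maximizer with a net point nearest to $w_0$ gives
$$F_{\sigma^*}(Bw^*)\ge M-\lambda^2n+\lambda\sqrt n\,\langle\xi,w_0-w^*\rangle-6.$$
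This implies $w^*\in N(8\lambda)$. Since the left side is at most $M$, it also implies $\langle\xi,w_0-w^*\rangle\le2\lambda\sqrt n$. Substituting for $\xi$,
$$\tfrac\kappa2\|w^*-w_0\|^2\le2\lambda+C\sqrt\lambda.$$
Choose $\lambda$ so small that this forces $\|w^*-w_0\|\le\varepsilon$.

The likelihood ratio of the shifted field with respect to the unshifted field has second moment $e^{\kappa^2n}$. By Cauchy–Schwarz, for the unshifted field,
$$\mathbb P(\|w^*-w_0\|\le\varepsilon\mid B)\ge\tfrac14e^{-\kappa^2n}.$$
This holds for every $w_0\in N(\lambda^2)$. By Markov's inequality, w.h.p. $\mathbb P(\mathcal E\mid B)<\frac14e^{-\kappa^2n}$. The conclusion follows. ∎

**Lemma 8 (entries of near-maximizers).**

(a) Let $\mathcal P=\mathcal P_k$ and $0<a\le a_0/8$. There is $\alpha>0$ such that w.h.p. every $(w,\sigma)\in\mathcal N(\alpha)$, with $h=Bw$, satisfies
$$\#\{i\notin S(\sigma):a<|h_i|\le4a\}\ge\rho an/4.$$

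(b) Let $\mathcal P=\{\sigma\}$ and $H,\nu>0$. Let $R\subset S(\sigma)$ be deterministic, with $|R|\ge\nu n$. There are $\alpha,p>0$, depending only on $\delta,H,\nu$, such that w.h.p. every $h=Bw$ with $w\in N(\alpha)$ satisfies
$$\#\{i\in R:-\sigma_ih_i>H\}\ge pn.$$

*Proof.* Fix a pair $(w,\sigma)\in\Omega\times\mathcal P$. Write $B=hw^\top+B^\perp$, where $h=Bw\sim N(0,I_n)$ is independent of $B^\perp$. Condition on $B^\perp$ and $\xi$. Let $\mathcal U$ be the event that this pair is selected in (6).

Changing one $h_i$ by an amount $s$ changes the objective of any pair $(w',\sigma')$ by at most $|s|\,|\langle w,w'\rangle|\le|s|$. Each of the following moves increases the objective of $(w,\sigma)$ by the full amount $|s|$:

- moving $h_i$ toward zero without crossing it, for $i\notin S(\sigma)$;
- increasing $-\sigma_ih_i$, for $i\in S(\sigma)$.

Hence both moves preserve $\mathcal U$.

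(a) Let $I=\{i\notin S(\sigma):|h_i|>2a\}$. Call the pair *bad* if $|I|\ge2\rho n$ and at most $\rho an/2$ indices in $I$ have $|h_i|\le3a$.

Condition further on $I$, on all signs of $h$, and on the entries outside $I$. The magnitudes $|h_i|$, $i\in I$, are then independent. Each is at most $3a$ with probability at least $a/2$. By Chernoff's bound, the pair is bad with conditional probability at most $e^{-\rho an/8}$.

In these magnitudes, being bad is an increasing event and $\mathcal U$ is a decreasing event. Applying Harris's inequality and averaging over the conditioning,
$$\mathbb P(\mathcal U\cap\{\text{bad}\})\le e^{-\rho an/8}\,\mathbb P(\mathcal U).$$
The events $\mathcal U$ for the different pairs partition the probability space. So the event $\mathcal E$ that the selected pair is bad has probability at most $e^{-\rho an/8}$, for every $\lambda$.

Apply Lemma 7 with $\kappa^2=\rho a/16$ and $\varepsilon^2=\rho a^3/72$. Take $\alpha=\min(\lambda^2,\rho aa_0/8)$. For any $(w_0,\sigma_0)\in\mathcal N(\alpha)$, we obtain a selected pair that is not bad and has $\|w^*-w_0\|\le\varepsilon$. Its set $I$ has size at least $2\rho n$ by (3). So more than $\rho an/2$ entries of $Bw^*$ have magnitude in $(2a,3a]$.

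By (2), $Bw_0$ and $Bw^*$ differ by at least $a$ in at most $9\varepsilon^2n/a^2=\rho an/8$ coordinates. By (4), at most $\rho an/8$ entries of $Bw_0$ of magnitude at most $4a$ lie in $S(\sigma_0)$. This leaves at least $\rho an/4$ indices of the required kind.

(b) Let $p_0=\mathbb P(N(0,1)>H+1)$. Now call a pair bad if at most $p_0|R|/2$ indices in $R$ have $-\sigma_ih_i>H+1$. Condition on the entries outside $R$. In the variables $-\sigma_ih_i$, $i\in R$, being bad is decreasing and $\mathcal U$ is increasing. As before, the selected pair is bad with probability at most $e^{-p_0\nu n/8}$.

Apply Lemma 7 with $\kappa^2=p_0\nu/16$ and $9\varepsilon^2=p_0\nu/4$. At most $p_0\nu n/4$ coordinates of $Bw_0$ and $Bw^*$ differ by $1$ or more. The claim follows with $\alpha=\lambda^2$ and $p=p_0\nu/4$. ∎

## 4. Proof of Theorem 1

By a union bound, the results of Section 3 hold for all admissible families $\mathcal P_k$ simultaneously. We may therefore use them with $k=k(A)$. For this value, $M<0$.

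Let $|S|=k$, $\Delta=\operatorname{supp}x\setminus S$ and $h\in V$. Choose $\sigma$ with support $S$ so that $-\sigma_ih_i=|h_i|$ on $S$. The scalar inequality
$$|x_i|-|x_i+h_i|\le|h_i|-2(|h_i|-|x_i|)_+$$
gives
$$\|x\|_1-\|x+h\|_1\le F_\sigma(h)+2\|h_\Delta\|_1-2\sum_{i\in S}(|h_i|-|x_i|)_+. \tag{7}$$

### 4.1 Finding a direction correlated with the error

Fix $\gamma$, with $\ell$ and $D$ as in Lemma 4. Let $u\in V^\perp$ satisfy $\|u\|_\infty\le1$. Let $Z$ consist of the $d-\ell$ indices with the smallest $|u_i|$. Given $z\in\mathbb R^n$, let $G$ consist of the $4\ell$ indices outside $Z$ with the smallest $|z_i|$. Ties are broken by index.

The **test directions** at $z$ are the following $D+1$ vectors, each of norm at most one:

- the vector $u_G/\sqrt{4\ell}$, padded with zeros;
- orthonormal eigenvectors of $Q_{Z,G}$ on $V$ for its $D$ smallest eigenvalues.

Write $\Gamma(v)=\sum_i(|v_i|-u_iv_i)$. Every term of this sum is nonnegative.

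**Proposition 9.** There are $\gamma,\beta,\theta>0$, depending only on $\delta$, such that w.h.p. the following holds for all $u$ as above. Suppose $\|x\|_0\le k(A)+\theta n$, $h\in V\setminus\{0\}$, $z=x+h$, and
$$\Gamma(x)\le\theta n[h],\qquad\Gamma(z)\le\theta n[h].$$
Then some test direction $q$ at $z$ satisfies $|\langle q,h\rangle|\ge\beta\|h\|$.

*Proof.* We will choose $a\le a_0/8$ small and set $\gamma=\rho a/40$ and $b=b(\gamma)$. The parameter $\theta<1$ is chosen last. By rescaling, assume $h=Bw$ with $\|w\|=1$.

Choose $S$ with $|\Delta|\le\theta n$. Since $\langle u,h\rangle=0$, we have $\|x\|_1-\|z\|_1=\Gamma(x)-\Gamma(z)\ge-\theta n$. By (7), (2) and $M<0$,
$$(w,\sigma)\in\mathcal N(7\sqrt\theta).$$
For small enough $\theta$, this justifies each use of Lemmas 6 and 8 below.

By Lemma 1(b), $|u_i|\le1-b$ on $Z$. Hence
$$\|h_Z\|_1\le\|x_Z\|_1+\|z_Z\|_1\le2\theta n/b. \tag{8}$$

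Lemma 8(a) supplies at least $\rho an/4$ indices outside $S$ with $a<|h_i|\le4a$. At most $\theta n$ of them lie in $\Delta$. By (8), at most $2\theta n/(ab)$ lie in $Z$. For small $\theta$, at least $\rho an/8\ge4\ell$ remain, and on these $z_i=h_i$. By the definition of $G$,
$$|z_i|\le4a\quad\text{for all }i\in G. \tag{9}$$

*Case 1: $|\langle u_G,h\rangle|\ge a\ell$.* The first test direction satisfies
$$|\langle q,h\rangle|\ge a\sqrt\ell/2\ge a\sqrt\gamma\,\|h\|/6.$$

*Case 2: $|\langle u_G,h\rangle|<a\ell$.* By (9), for small $\theta$,
$$\|x_G\|_1\le\langle u_G,z\rangle-\langle u_G,h\rangle+\Gamma(x)\le18a\ell.$$
Thus $\|h_G\|_1\le34a\ell\le a^2n$. Lemma 6 with $\tau=a^{8/3}$ gives $\|h_G\|^2\le Ca^{4/3}n$. Therefore
$$72\gamma^{-1}\|h_G\|^2\le Ca^{1/3}n.$$
Here $C$ does not depend on $a$. Fix $a$ so that the right side is at most $c_0^2n/4$.

Next, (8) and Lemma 6 with a second parameter $\tau'$ give
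$$\|h_Z\|^2\le\Big(C\sqrt{\tau'}+\frac{4\theta^2}{b^2\tau'}\Big)n.$$
Choose first $\tau'$ and then $\theta$ so small that $15000\gamma^{-3}\|h_Z\|^2\le c_0^2n/4$.

We now have $Q_{Z,G}(h)\le\|h\|^2/2$. By Lemma 4, at least half of the squared norm of $h$ lies in the span of the $D$ lowest eigenvectors. One of them satisfies $|\langle q,h\rangle|\ge\|h\|/\sqrt{2D}$.

Take $\beta=\min(a\sqrt\gamma/6,\,1/\sqrt{2D})$. ∎

### 4.2 The decoder

Take $\gamma,\beta,\theta$ from Proposition 9, and put
$$\varepsilon=\min(\zeta/2,\ \rho a_0^2/576),\qquad J=\lceil9/(a_0\beta\varepsilon)^2\rceil.$$

1. Solve BP and its dual. This gives a minimizer $z^0$ and a vector $u\in V^\perp$ with $\|u\|_\infty\le1$ and $\langle u,z^0\rangle=\|z^0\|_1$.
2. Sort the magnitudes $|z_i^0|$. For each positive value $t$ whose rank is a multiple of $\lfloor\rho n\rfloor$, define
$$P_t=\{z:Az=y,\ \|z\|_1\le\|z^0\|_1+\theta\varepsilon tn/3\}.$$
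3. For each such $t$, build a tree of depth $J$ rooted at $z^0$. The children of $z$ are the Euclidean projections onto $P_t$ of the points $z\pm\beta\varepsilon t\sqrt n\,q$, where $q$ ranges over the test directions at $z$.
4. At each node $z$, solve (1) with $T=\{i:|z_i|>\sqrt\varepsilon\,t\}$ and $W=W_0$.
5. Return the sparsest vector among $z^0$ and these solutions.

The number of nodes depends only on $\delta$. Each projection is a convex quadratic program with $O(n)$ variables and constraints.

### 4.3 Correctness

Work on the intersection of the high-probability events above, none of which involves $x$. Let $\|x\|_0\le k+\eta n$, where $\eta\le\theta$ is sufficiently small in terms of $\delta$.

Almost surely, every $m$ columns of $A$ are independent. Since $2\|x\|_0\le m$, the vector $x$ is the unique sparsest solution of $Av=y$. It suffices to show that $x$ is a candidate in step 5.

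Assume $h^0=z^0-x\ne0$, and put $r=[h^0]$. Choose $S$ with $|S|=k$ and $|\Delta|\le\eta n$. For $h=h^0$, the left side of (7) is nonnegative, while $F_\sigma(h^0)<0$. Consequently
$$\|x\|_1-\|z^0\|_1\le6\sqrt\eta\,rn,\qquad \sum_{i\in S}(|h^0_i|-|x_i|)_+\le3\sqrt\eta\,rn. \tag{10}$$
Moreover, the pair corresponding to $h^0/r$ lies in $\mathcal N(6\sqrt\eta)$.

**One value of $t$ has the right scale.** By (2), at most $\rho n$ entries of $h^0$ exceed $3r/\sqrt\rho$ in magnitude. Off the support of $x$ we have $z^0=h^0$. By (3), at least $m-2\rho n-\|x\|_0\ge\rho n$ magnitudes of $z^0$ therefore lie in $(a_0r,3r/\sqrt\rho]$. The magnitudes in this interval have consecutive ranks. So step 2 tries a value with
$$a_0r\le t\le3r/\sqrt\rho. \tag{11}$$
Fix this $t$. By (10), $x\in P_t$ for small $\eta$.

**Some node is close to $x$.** Let $z$ be a node with $h=z-x$ and $\|h\|\ge\varepsilon t\sqrt n$. Then $[h]\ge\varepsilon t/3$. Every $v\in P_t$ satisfies
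$$\Gamma(v)=\|v\|_1-\|z^0\|_1\le\theta n[h],$$
so Proposition 9 applies. Projection onto $P_t$ does not increase the distance to $x$. Hence some child $z'$ satisfies
$$\|z'-x\|^2\le\|h\|^2-2\beta^2\varepsilon t\sqrt n\,\|h\|+\beta^2\varepsilon^2t^2n\le\|h\|^2-\beta^2\varepsilon^2t^2n.$$
Initially $\|h^0\|^2\le9t^2n/a_0^2$. By the choice of $J$, some node satisfies
$$\|z-x\|<\varepsilon t\sqrt n. \tag{12}$$

**That node identifies the support.** By (4), all but $6\sqrt\eta\,n/a_0$ indices in $S$ have $|h_i^0|>a_0r/2$. By (10), all but $12\sqrt\eta\,n/a_0$ indices in $S$ have $|h_i^0|-|x_i|<a_0r/4$. Using (11), all but $18\sqrt\eta\,n/a_0$ indices in $S$ satisfy
$$|x_i|>a_0r/4\ge a_0\sqrt\rho\,t/12\ge2\sqrt\varepsilon\,t.$$
By (12), at most $\varepsilon n$ indices have $|z_i-x_i|\ge\sqrt\varepsilon\,t$. So for small $\eta$, the set $T$ in step 4 satisfies
$$|\operatorname{supp}x\setminus T|\le(\eta+18\sqrt\eta/a_0+\varepsilon)n\le\zeta n$$
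and
$$|T\cup\operatorname{supp}x|\le0.24m+(\eta+\varepsilon)n\le m-2\rho n.$$
By Lemma 2, the program solved at this node returns $x$. ∎

## 5. Proof of Theorem 2

Let $z$ be a BP solution, and let $T$ index its $j$ largest magnitudes. We show that w.h.p.
$$|\operatorname{supp}x\setminus T|\le\zeta n. \tag{13}$$
For small $\eta$, this gives $|T\cup\operatorname{supp}x|\le j+\zeta n\le m-2\rho n$, and Lemma 2 finishes the proof.

If $z=x$, the left side of (13) is at most $2\eta n$. Put $k=\lfloor(\mu_W-\eta)n\rfloor$. When $\|x\|_0\le k$, we have $z=x$ w.h.p. So assume $\|x\|_0>k$.

Let $S$ index the $k$ largest magnitudes of $x$, and let $\sigma$ be the sign pattern of $x_S$. Let $\Delta=\operatorname{supp}x\setminus S$, so $|\Delta|\le3\eta n$. Let $R$ index the $\lceil\zeta n/4\rceil$ smallest magnitudes within $S$. These objects are deterministic. We use Section 3 with $\mathcal P=\{\sigma\}$. By the definition of $\mu_W$, w.h.p. $M<0$.

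Suppose $h=z-x\ne0$. Rescale $x$ and $z$ so that $h=Bw$ with $\|w\|=1$; this changes none of the index sets. For $i\in S$,
$$|x_i|-|x_i+h_i|=-\sigma_ih_i-2(-\sigma_ih_i-|x_i|)_+.$$
Since $\|z\|_1\le\|x\|_1$, (2) gives
$$0\le F_\sigma(h)+6\sqrt{3\eta}\,n-2\sum_{i\in S}(-\sigma_ih_i-|x_i|)_+.$$
Thus $w\in N(6\sqrt{3\eta})$, and the last sum is at most $3\sqrt{3\eta}\,n$.

Apply Lemma 8(b) with $\nu=\zeta/4$ and $H=1+12/\sqrt\zeta$, taking $\eta$ small enough for it to cover $w$. Put $v=\max_{i\in R}|x_i|$. We obtain $p(H-v)\le3\sqrt{3\eta}$. So for small $\eta$,
$$v\ge H-1=12/\sqrt\zeta.$$
By (2), the set $E=\{i:|h_i|\ge v/2\}$ has size at most $36n/v^2\le\zeta n/4$.

We have $|z_i|>v/2$ on $S\setminus(R\cup E)$, and $|z_i|<v/2$ outside $\operatorname{supp}x\cup E$. There are therefore two possibilities.

- $T$ contains $S\setminus(R\cup E)$. Then the left side of (13) is at most $|\Delta|+|R|+|E|$.
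- $T\subset\operatorname{supp}x\cup E$. Then it is at most $\|x\|_0-j+|E|$.

For small $\eta$, both bounds are at most $\zeta n$. ∎

## 6. Proof of Theorem 3

We already showed that $k(A)\le0.24m$. Assume $d\le\gamma n$, where $\gamma$ is now a sufficiently small absolute constant.

**A scalar inequality.** Define
$$U(s)=\max\{\tfrac32(1-s^2),|s|\},\qquad L(s)=\min\{\tfrac32(1-s^2),-|s|\},$$
and put $\psi=\min(U,L+2)$. Then $\psi=U$ on $[-1,1]$, and $\psi=L+2$ elsewhere. The functions $U$ and $L$ change branches at $|s|=s_-$ and $|s|=s_+$ respectively, where $s_\pm=(\sqrt{10}\pm1)/3$.

Let $g$ be a standard normal variable with density $\varphi$. Direct integration gives
$$\mathbb E\psi(g)=(\sqrt{10}+1)\varphi(s_-)-(\sqrt{10}-1)\varphi(s_+)-4\varphi(1)+2\,\mathbb P(|g|>1)=0.6179\ldots$$

For a fixed unit vector $w$, Bernstein's inequality gives $\sum_i\psi((Bw)_i)\ge0.615n$ except with probability $e^{-c_1n}$, where $c_1>0$ is absolute. When $\|B\|\le3\sqrt n$, this sum is $C_1n$-Lipschitz on the unit sphere, where $C_1$ is absolute. A net of mesh $0.005/C_1$ has $e^{O(\gamma n)}$ points. So for small $\gamma$, w.h.p.
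$$\sum_i\psi(h_i)\ge0.61n\qquad\text{for all }h\in V\text{ with }[h]=1. \tag{14}$$

**Test directions.** Let $\|x\|_0\le0.3n$ and $z=x+h$, with $h\in V$ and $[h]=1$. Put $G=\{i:|z_i|\le s_-\}$, and consider
$$\Sigma=\tfrac32\sum_{i\in G}(1-h_i^2)+\sum_{i\notin G}\operatorname{sign}(z_i)h_i.$$
An index with $x_i=0$ contributes $U(h_i)\ge\psi(h_i)$. Any other index contributes at least $L(h_i)\ge\psi(h_i)-2$. By (14), $\Sigma\ge n/100$.

If the second sum is at least $n/200$, let $q$ be the projection onto $V$ of $\operatorname{sign}(z)_{G^c}/\sqrt n$. Then $\|q\|\le1$ and $\langle q,h\rangle\ge\|h\|/600$.

Otherwise $\|h_G\|^2\le|G|-n/300$, and in particular $|G|\ge n/300>d$. W.h.p. all singular values of $B$ lie in $(1\pm2\sqrt\gamma)\sqrt n$. By Lemma 3 and a union bound, there is a constant $D$ such that w.h.p., for every $G$ with $|G|\ge n/300$, all but $D$ singular values of $B_G$ exceed $\sqrt{|G|}-2\sqrt{\gamma n}$.

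So all but $D$ eigenvalues of the form $v\mapsto\|v_G\|^2$ on $V$ are at least $|G|/n-O(\sqrt\gamma)$. Its Rayleigh quotient at $h$ is at most $|G|/n-1/300+O(\sqrt\gamma)$. The implied constants are absolute, and all eigenvalues lie in $[0,1]$. For small $\gamma$, at least $1/600$ of the squared norm of $h$ therefore lies in the span of the $D$ lowest eigenvectors.

The decoder does not know $[h]$. However, $G$ is always one of the $n+1$ initial segments of the indices sorted by $|z_i|$. Trying them all gives $O(n)$ vectors $q\in V$ of norm at most one. For any nonzero $h$, one of them satisfies $|\langle q,h\rangle|\ge\beta\|h\|$, where $\beta>0$ is a constant.

**Iteration.** Let $E(z)$ be $\sqrt n$ times the $\lceil0.4n\rceil$-th largest magnitude of $z$. By (2), at most $0.09n$ entries of $h$ exceed $10[h]$ in magnitude. By Lemma 1(a), at least $0.8n$ exceed $b(0.1)[h]$. Since $z$ and $h$ differ in at most $0.3n$ coordinates, there are constants $c_2,C_2>0$ such that
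$$c_2\|z-x\|\le E(z)\le C_2\|z-x\|\qquad\text{whenever }Az=y. \tag{15}$$

Give $z$ the children $z\pm(\beta/C_2)E(z)q$, where $q$ ranges over the directions above. All of them satisfy $Av=y$. One has squared error at most
$$\big(1-(\beta c_2/C_2)^2\big)\|z-x\|^2.$$
So a tree of constant depth, and hence of polynomial size, has a leaf with error at most $c_2\|z-x\|/(2C_2)$. By (15), the leaf that minimizes $E$ has error at most $\|z-x\|/2$.

Start from the least-norm solution of $Az=y$, whose error is at most $\|x\|$, and repeat this halving. After each round, test whether $Av=y$ has a solution supported on the $\lfloor0.3n\rfloor$ largest entries of $z$. Any such solution equals $x$, because $m\ge0.6n$ and every $m$ columns of $A$ are independent. The test succeeds once the error is below $\frac12\min_{x_i\neq0}|x_i|$. This takes $O\big(1+\log(\|x\|/\min_{x_i\ne0}|x_i|)\big)$ rounds. ∎
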